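\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pr}[theo]{Proposition}
\newtheorem{co}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[theo]{Remark}

\title[Exotic models of tori and of very affine varieties]{The classification of exotic models of tori and of very affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14R05, 32Q28, 53D35}

\begin{document}

\begin{abstract}
We prove that a smooth affine variety which is biholomorphic to $(\C^*)^n$, or only symplectomorphic to it, is isomorphic to $(\C^*)^n$. From this we obtain the complete list of affine structures on every smooth affine variety which is finite over a semi-abelian variety. There is either one such structure or a continuum, and we decide which. We also find all algebraic structures, affine or not, on $(\C^*)^3$.
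\end{abstract}

\maketitle

\section{Introduction.}

Let $X$ be a smooth complex affine variety. An \emph{affine model} of $X$ is a smooth affine variety biholomorphic to $X$. It is \emph{exotic} if it is not isomorphic to $X$. The basic problem is to find all affine models of a given variety.

Exotic models of surfaces appear in \cite{FM}. Jelonek \cite{Je} produced uncountable families of them in every dimension $d>1$, using algebraic bundles which are holomorphically trivial. It is harder to prove that a list of models is complete. Sakai \cite{Sa} showed that a variety of log general type has no exotic models; there every biholomorphism is algebraic. This argument is not available for the torus $(\C^*)^n$, $n>1$, whose group of holomorphic automorphisms is infinite dimensional. Moreover, by Serre's example \cite[VI.3]{Ha}, the torus does have other algebraic structures: the universal vector extension $E^\natural$ of an elliptic curve $E$ is biholomorphic to $(\C^*)^2$, but is not affine. The surface $(\C^*)^2$ was treated by Simha, Suzuki and Ueda \cite{Si,Su,Ue}, by two-dimensional methods. We settle the affine case in all dimensions.

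\begin{theo}\label{A}
Let $Y\subset\C^M$ be a smooth affine variety. Suppose that $Y$ is biholomorphic to $(\C^*)^n$, or that $Y$, with the symplectic form induced from $\C^M$, is symplectomorphic to $T^*(S^1)^n$. Then $Y$ is isomorphic to $(\C^*)^n$.
\end{theo}

The algebraic characterizations of the torus in \cite{Ka,BT} use the Albanese dimension and the logarithmic plurigenera. Serre's example shows that a biholomorphism need not preserve these. Instead we use periodic orbits of Hamiltonian flows, and then sheaf theory on the torus.

Theorem \ref{A} leads to a classification for a large class of varieties. In this class, twisting by holomorphically trivial line bundles, as in \cite{Je}, turns out to be the only source of exotic models. We write $\ov Z$ for a smooth projective completion of $Z$, $q(Z)=\dim H^1(\ov Z,\OO)$ for the irregularity, and $\ov\kappa$ for the logarithmic Kodaira dimension.

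\begin{theo}\label{B}
Let $Z$ be a smooth affine variety of log general type (possibly a point), let $T=(\C^*)^k$ and $N=H_1(T,\Z)$. Let $P\to Z$ be an algebraic principal $T$-bundle, let $G$ be a finite group acting freely on the variety $P$, and put $X=P/G$. Then $G$ acts naturally on $Z$ and on $N$, and every element $\xi$ of the vector space
$$\HH=\big(H^1(\ov Z,\OO)\otimes N\big)^G$$
defines an affine model $X_\xi=P_\xi/G$ of $X$, where $P_\xi$ is the twist of $P$ by $\exp\xi\in\Pic^0(\ov Z)\otimes N$. Moreover:

(i) every affine model of $X$ is isomorphic to some $X_\xi$;

(ii) each isomorphism class occurs for at most countably many $\xi$.

Thus $X$ has no exotic models if $\HH=0$, and a continuum of them otherwise.
\end{theo}

A variety is \emph{very affine} if it is a closed subvariety of a torus.

\begin{co}\label{C}
(i) Theorem \ref{B} applies to every smooth affine variety which has a finite morphism to a semi-abelian variety.

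(ii) A smooth very affine variety $X$ has an exotic model if and only if $\ov\kappa(X)<\dim X$ and $q(X)>0$. In particular, the complement of an essential hyperplane arrangement, or of any hypersurface in a torus, has no exotic models.
\end{co}

For structures which need not be affine we prove:

\begin{theo}\label{D}
Let $Y$ be a smooth quasi-projective variety with $q(Y)\le 1$. Then $Y$ is biholomorphic to a torus $(\C^*)^n$ if and only if it is isomorphic to the universal vector extension of a semi-abelian variety. For $n\le 3$ this gives all quasi-projective structures on $(\C^*)^n$.
\end{theo}

\begin{re}
The torus in Theorem \ref{A} cannot be replaced by a cylinder over it: $(\C^*)^2\times\C^2$ has a continuum of pairwise non-birational affine models (Remark \ref{sharp}). Our method does not apply to Zaidenberg's question on the models of $\C^n$ \cite{Za}, and we do not classify the non-affine structures on tori with $q\ge 2$.
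\end{re}

\section{Exotic models}

Varieties are irreducible and quasi-projective. Completions are smooth and projective, with simple normal crossing boundary. The number $q(Y)$ and the group $\pi_1(\ov Y)$ do not depend on the completion. We put $d^cf=-df\circ J$.

We need two results from symplectic geometry.

\begin{theo}[{\cite[1.4.A]{EG}, see also \cite[Ch.~11]{CE}}]\label{eg}
Let $\psi_0,\psi_1$ be smooth strictly plurisubharmonic exhaustion functions on a complex manifold $Y$. Assume that the gradient of each $\psi_i$, for the K\"ahler form $dd^c\psi_i$, is complete. Then $(Y,dd^c\psi_0)$ and $(Y,dd^c\psi_1)$ are symplectomorphic.
\end{theo}

The assumptions hold for positive multiples of $|y|^2$ on a closed submanifold of $\C^M$. They also hold for $\frac12\sum(\log|z_j|)^2$ on $(\C^*)^n$, and this function gives the symplectic manifold $T^*(S^1)^n$.

\begin{theo}[{\cite[Theorem B]{BPS}}]\label{bps}
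Let $U\subset T^*(S^1)^n$ be an open disc bundle of finite radius and let $e\in\pi_1((S^1)^n)$. There is a constant $c>0$ such that every smooth function with compact support in $U$, which is $\ge c$ on the zero section, has a $1$-periodic Hamiltonian orbit in the class $e$.
\end{theo}

The next proposition is the place where affineness is used. The idea of comparing closed orbits with the divisor at infinity comes from Seidel \cite{Se} and McLean \cite{Mc}.

\begin{pr}\label{sc}
Let $Y$ be as in Theorem \ref{A}. Then $\ov Y$ is simply connected.
\end{pr}

\begin{proof}
Resolve the projective closure of $Y$ by blowing up at infinity. We get a completion $\ov Y$ with an ample divisor $\sum a_i\Delta_i$, $a_i>0$, whose support is $\Delta=\ov Y\setminus Y$. Let $s$ be the canonical section of the associated line bundle, and take a metric of positive curvature. Put $\rho=-\log\|s\|^2$ and $\lambda=d^c\rho$. Then $\omega=d\lambda$ extends to a K\"ahler form on $\ov Y$. All lengths below refer to this metric. The gradient $V$ of $\rho$ satisfies $\iota_V\omega=\lambda$, so $L_V\lambda=\lambda$.

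\emph{Step 1: the contact forms on the levels of $\rho$ are uniformly comparable.} Near a point of $\Delta$ we have $\rho=-\sum a_i\log|z_i|^2+(\text{smooth})$, where $z_i=0$ are the branches of $\Delta$. Hence $|V|\ge \mathrm{const}/\min|z_i|$ there. By compactness there are $t_0$ and $\varepsilon>0$ such that
\begin{equation}\label{grad}
|V|\ge e^{\varepsilon\rho}\quad\text{on }\{\rho\ge t_0\}.
\end{equation}
Put $\Sigma_t=\{\rho=t\}$, $\Sigma=\Sigma_{t_0}$ and $\alpha=\lambda|_\Sigma$. Since $V\rho=|V|^2$, the trajectory of $V$ from $y\in\Sigma$ reaches $\Sigma_t$, $t\ge t_0$, at a time $\tau_t(y)$ with
$$0\le\tau_t(y)\le\tau:=\int_{t_0}^\infty e^{-2\varepsilon x}\,dx<\infty .$$
The resulting diffeomorphism $\Sigma\to\Sigma_t$ pulls $\lambda$ back to $\alpha_t=e^{\tau_t}\alpha$.

\emph{Step 2: completion.} Take a smooth increasing convex function $h$ with $h(x)=x$ for $x\le t_0+1$ and $h'(x)=e^x$ for large $x$. The form $\lambda_1=d^c(h\circ\rho)$ has the Liouville field
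$$V_1=\frac{h'(\rho)}{h'(\rho)+h''(\rho)|V|^2}\,V,$$
which is the gradient of $h\circ\rho$ for $d\lambda_1$. It is complete, because $0\le V_1\rho\le1$ near infinity. Its flow identifies $\{\rho\ge t_0\}$ with $[1,\infty)\times\Sigma$, in such a way that $\lambda_1=r\alpha$, where $r$ is the first coordinate. By Theorem \ref{eg} we may identify $(Y,d\lambda_1)$ with $T^*(S^1)^n$. Choose $r_0>1$ such that the zero section misses $\{r\ge r_0\}$. Choose a disc bundle $U$ containing the compact set $Y\setminus\{r>(r_0+1)e^\tau\}$.

\emph{Step 3: short loops.} Fix $e\ne0$ in $\pi_1(Y)=\Z^n$ and take $c$ from Theorem \ref{bps}. Fix a smooth function $f$ equal to $c$ on $(-\infty,r_0]$ and to $0$ on $[r_0+1,\infty)$. For $t\ge t_0$ put $R_t=re^{-\tau_t}$, so that $\lambda_1=R_t\alpha_t$. Let $H_t=f(R_t)$ on $\{\rho\ge t_0\}$ and $H_t=c$ elsewhere. Then $H_t$ is smooth, is supported in $U$, and equals $c$ on the zero section. Hence it has a $1$-periodic orbit in the class $e$.

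This orbit is not constant, so it lies in $\{\rho\ge t_0\}$. There the Hamiltonian field is $\pm f'(R_t)$ times the Reeb field of $\alpha_t$. Slide the orbit along the trajectories of $V$ to $\Sigma_t$. We get a closed Reeb orbit of $\lambda|_{\Sigma_t}$ in the class $\pm e$, with period at most $\max|f'|$. The Reeb field of $\lambda|_{\Sigma_t}$ is $JV/|V|^2$. By (\ref{grad}) the length of the orbit is at most $e^{-\varepsilon t}\max|f'|$. Since $f$ does not depend on $t$, for large $t$ this is less than the injectivity radius of $\ov Y$. Thus $e$ is trivial in $\pi_1(\ov Y)$. As $\pi_1(Y)\to\pi_1(\ov Y)$ is onto, we are done.
\end{proof}

For tori the following lemma goes back to Gabber and Loeser \cite{GL}; see \cite{LMW} for semi-abelian varieties and for related characterizations of them. We include a proof in the form we need.

\begin{lem}\label{cons}
Let $A$ be a torus, or an extension of an elliptic curve by a torus. Let $\Bbbk$ be an algebraically closed field, and let $K$ be a bounded algebraically constructible complex of sheaves of $\Bbbk$-vector spaces on $A$. If $H^*_c(A,K\otimes L)=0$ for all local systems $L$ of rank one, then $K=0$.
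\end{lem}

\begin{proof}
Let first $\dim A=1$. Let $F$ be a cohomology sheaf of $K$, of generic rank $r$. The group $H^2_c(A,F\otimes L)$ is the space of monodromy coinvariants of the generic stalk. Hence we can choose $L$ so that it vanishes for all the $F$. The hypercohomology spectral sequence then has only two adjacent columns, so $H^*_c(A,F\otimes L)=0$. In particular $F$ has no sections with finite support, so each stalk $F_x$ injects into the nearby stalk. Since $\chi(A)=0$, we have
$$0=\chi_c(A,F\otimes L)=\sum_x(\dim F_x-r).$$
Thus all these injections are bijective, and $F$ is locally constant. Suppose $K\ne0$, and let $F$ be its top non-zero cohomology sheaf, of degree $m$. As $\pi_1(A)$ is abelian, $F$ has a quotient $L_1^{-1}$ of rank one. Then $H^{m+2}_c(A,K\otimes L_1)=H^2_c(A,F\otimes L_1)\neq0$, a contradiction.

If $\dim A>1$, take a homomorphism $p:A\to B$ onto a one-dimensional group, whose kernel is a torus. By the projection formula and the first case, $Rp_!(K\otimes L)=0$ for all $L$. Every local system of rank one on a fiber of $p$ extends to $A$. By base change and induction, $K$ vanishes on each fiber.
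\end{proof}

\begin{pr}\label{fib}
Let $Y$ be a smooth variety of dimension $n$, homotopy equivalent to $(S^1)^n$, with $q=q(Y)\le1$. Let $\pi:Y\to A$ be its quasi-Albanese map. Then $\pi$ is a homotopy equivalence, $\dim A=n-q$, and the trace map $R\pi_!\Bbbk_Y[2q]\to\Bbbk_A$ is an isomorphism for every algebraically closed field $\Bbbk$. If $q=0$, then $Y\cong(\C^*)^n$.
\end{pr}

\begin{proof}
By \cite{Ii1}, $A$ is an extension of an abelian variety of dimension $q$ by a torus, and $\pi$ is an isomorphism on $H_1(\cdot,\Z)$ modulo torsion. So $\pi$ is a homotopy equivalence and $n=b_1(A)=\dim A+q$. The trace map is the adjunction map for $\pi^!\Bbbk_A=\Bbbk_Y[2q]$. For a local system $L$, the induced map $H^{*+2q}_c(Y,\pi^*L)\to H^*_c(A,L)$ is Poincar\'e dual to $\pi^*$ on cohomology with coefficients in $L^\vee$. Hence it is bijective. By Lemma \ref{cons} the cone of the trace map is zero.

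In particular, for every fiber $F$ of $\pi$, the space $H^*_c(F,\Bbbk)$ is one-dimensional and lies in degree $2q$. If $q=0$, every fiber is therefore a single point. A bijective morphism of smooth complex varieties is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{sc} we have $q(Y)=0$. Now apply Proposition \ref{fib}.
\end{proof}

We turn to torus bundles. From now on $Z$, $T$ and $N$ are as in Theorem \ref{B}, and $d=\dim Z$. The next lemma is the logarithmic version of the theorem of Kobayashi and Ochiai \cite{KO}.

\begin{lem}\label{ko}
Let $Y$ be a smooth variety. A holomorphic map $\varphi:Y\to Z$ which has rank $d$ at some point is a morphism.
\end{lem}

\begin{proof}
For $\dim Y=d$ this is Sakai's theorem \cite{Sa}. In general, assume $d>0$, let $f$ be the pull-back of a regular function on $Z$, and let $y$ be a smooth point of $\ov Y\setminus Y$. A general linear projection gives a rational map $g:\ov Y\dashrightarrow\PP^{\dim Y-d}$ with two properties. First, there are coordinates $(z_1,\dots,z_d,g)$ at $y$ in which the boundary is $z_1=0$. Second, $(\varphi,g)$ is generically a local biholomorphism.

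Write $f=\sum_{j\in\Z}f_j(z_2,\dots,z_d,g)z_1^j$. For $b$ in a dense open set, Sakai's theorem applies to the component of the fiber $g=b$ which meets our chart. Hence $f_j(\cdot,b)=0$ for $j\ll0$. By Baire's theorem, $f_j=0$ for $j\ll0$. Thus $f$ is meromorphic on $\ov Y$ outside a subset of codimension two, and so it is rational.
\end{proof}

\begin{lem}\label{aut}
Every isomorphism of varieties $g:P\to P'$ between algebraic principal $T$-bundles over $Z$ covers an automorphism of $Z$. It satisfies $g(tx)=\theta(t)g(x)$ for some $\theta\in GL(N)$.
\end{lem}

\begin{proof}
Suppose that the composition $P\to P'\to Z$ is not invariant under some subgroup $\C^*\subset T$. Then for a suitable smooth subvariety $W\subset P$ of dimension $d-1$ the induced map $\C^*\times W\to Z$ is dominant. This is impossible, since $\ov\kappa(\C^*\times W)<d=\ov\kappa(Z)$. The same holds for $g^{-1}$, so $g$ covers an automorphism of $Z$. On each fiber $g$ is a group automorphism followed by a translation. The automorphism is determined by its action on $N$, so it does not depend on the fiber.
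\end{proof}

This defines the actions of $G$ on $Z$ and on $N$. We choose $\ov Z$ so that $G$ acts on it. By a \emph{$G$-bundle} we mean an algebraic principal $T$-bundle over $Z$ with an algebraic action of $G$, compatible with these actions on $Z$ and $T$.

\begin{lem}\label{alg}
Let $p:P\to Z$ be an algebraic principal $T$-bundle and let $\varphi:P\to Y$ be a biholomorphism onto a smooth affine variety. Then $p\circ\varphi^{-1}$ makes $Y$ an algebraic principal $T$-bundle over $Z$, in such a way that $\varphi$ induces the identity of $N$ on the homology of the fibers.
\end{lem}

\begin{proof}
By Lemma \ref{ko}, $p'=p\circ\varphi^{-1}$ is a smooth morphism. Its fibers are affine, so by Theorem \ref{A} they are algebraic tori. Choose a dense Zariski open set $U\subset Z$ over which $P$ is trivial, and over which $Y$ has a smooth projective relative completion $\ov Y_U\to U$ with relative normal crossing boundary.

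Let $m_1,\dots,m_k$ be the standard basis of $H^1(T,\Z)$. Through $\varphi$, each $m_i$ gives a class in $H^1(Y_U,\Z)$. Its values on the meridians of the boundary components define a divisor $D_i$ on $\ov Y_U$. On every fiber, $D_i$ restricts to the divisor of a unit with class $m_i$. By the seesaw theorem, after shrinking $U$ we have $D_i=\operatorname{div}u_i$. The function $u_i$ restricts to a unit with class $m_i$ on each fiber over $U$.

All fibers of $p'$ are irreducible and reduced. So the divisor of $u_i$ on $Y$ is the pull-back of a divisor on $Z$. Dividing the $u_i$ by local equations of these divisors, we get a morphism over $Z$ from $Y$ to a principal $T$-bundle. It induces the identity of $N$ on the fibers over $U$, and hence on all fibers. A morphism of tori which is bijective on $H_1$ is an isomorphism. Thus our morphism is bijective, and so it is an isomorphism.
\end{proof}

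The map $\varphi$ may be transcendental on the fibers. We correct this by averaging.

\begin{lem}\label{av}
Let $\varphi:P\to P'$ be a $G$-equivariant biholomorphism over $Z$ between $G$-bundles, inducing the identity of $N$. Then there is a biholomorphism $P\to P'$ over $Z$ which is equivariant for both $G$ and $T$.
\end{lem}

\begin{proof}
Let $S\subset T$ be the maximal compact subgroup, with normalized Haar measure. For $x\in P$, the map $S\ni t\mapsto t^{-1}\varphi(tx)/\varphi(x)\in T$ is null-homotopic. So it has a unique continuous logarithm $\ell_x:S\to\operatorname{Lie}T$ with $\ell_x(1)=0$, and $\ell_x$ depends holomorphically on $x$. Put
$$\psi(x)=\exp\Big(\int_S\ell_x(t)\,dt\Big)\varphi(x).$$
For $s\in S$ we have $\ell_{sx}(t)=\ell_x(ts)-\ell_x(s)$ and $\varphi(sx)=s\exp(\ell_x(s))\varphi(x)$. Hence $\psi(sx)=s\psi(x)$. Being holomorphic, $\psi$ is $T$-equivariant, and therefore biholomorphic. It commutes with $G$, because $G$ preserves $S$ and its measure.
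\end{proof}

It remains to describe holomorphically trivial bundles. In the next lemma all sheaves are analytic. Let $j:Z\to\ov Z$ be the inclusion and put $\VV=\Gamma(\ov Z,j_*\OO_Z/\OO_{\ov Z})$. This is a complex vector space.

\begin{lem}\label{cousin}
The group $\VV$ is naturally isomorphic to the group of isomorphism classes of pairs $(L,s)$, where $L$ is an algebraic line bundle on $Z$ and $s$ is a holomorphic section of $L$ without zeros. There is an exact sequence of vector spaces
$$\Gamma(Z,\OO_Z)\longrightarrow\VV\longrightarrow H^1(\ov Z,\OO)\longrightarrow0.$$
The first map sends $f$ to the trivial bundle with the section $e^f$. If $(L,s)$ maps to $\xi$, then $L$ is the restriction of $\exp\xi\in\Pic^0(\ov Z)$.
\end{lem}

\begin{proof}
An element of $\VV$ is given by an open cover $\{U_a\}$ of $\ov Z$ and holomorphic functions $f_a$ on $U_a\cap Z$, whose differences extend to $U_a\cap U_b$. Take the line bundle on $\ov Z$ with local frames satisfying $e_b=e^{f_a-f_b}e_a$. It is algebraic by GAGA, and $s=e^{f_a}e_a$ is a section over $Z$.

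Conversely, let $(L,s)$ be given. Exactly one algebraic extension of $L$ to $\ov Z$ has the property that $s$ has winding number zero around each boundary component. In local frames $e_a$ of this extension over coordinate polydiscs, $s/e_a$ has a logarithm $f_a$. The two constructions are inverse to each other. The exact sequence is the cohomology sequence of $\OO_{\ov Z}\subset j_*\OO_Z$, since $H^1(\ov Z,j_*\OO_Z)$ injects into $H^1(Z,\OO_Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{cousin}, $\VV\otimes N$ classifies algebraic principal $T$-bundles $Q$ with a holomorphic section $s$. Such a pair has no non-trivial automorphisms. Hence $(\VV\otimes N)^G$ classifies $G$-bundles with an invariant holomorphic section.

For such a pair, $s$ gives a $G$-equivariant biholomorphism from $P$ to the contracted product $P\times^TQ$. So $(P\times^TQ)/G$ is an affine model of $X$. Taking $G$-invariants is exact on complex vector spaces. Therefore $(\VV\otimes N)^G\to\HH$ is onto, and its kernel comes from $(\Gamma(Z,\OO_Z)\otimes N)^G$. For an element of this kernel, $Q$ is the trivial $G$-bundle. Thus the $G$-bundle $P_\xi=P\times^TQ$ depends only on the image $\xi\in\HH$ of $(Q,s)$. This defines $X_\xi$.

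(i) Let $Y$ be an affine model of $X$. By the Riemann existence theorem, the covering $P\to X$ corresponds to a finite \'etale Galois covering $P'\to Y$ with group $G$. The variety $P'$ is affine, and there is a $G$-equivariant biholomorphism $P\to P'$. By Lemmas \ref{alg} and \ref{aut}, $P'$ is a $G$-bundle and the assumptions of Lemma \ref{av} hold. That lemma gives an invariant holomorphic section of the $G$-bundle $Q=\operatorname{Isom}_T(P,P')$. Since $P'\cong P\times^TQ$, we get $Y\cong X_\xi$ for some $\xi$.

(ii) A variety has only finitely many \'etale coverings of degree $|G|$. So it suffices to show that, for fixed $\eta$, we have $P_\xi\cong P_\eta$ as varieties for at most countably many $\xi$. By Lemma \ref{aut}, the classes of these bundles in $\Pic(Z)\otimes N$ lie in one orbit of $\Aut(Z)\times GL(N)$. This group is countable, since $\Aut(Z)$ is finite \cite[Theorem 11.12]{Ii2}. Finally, both maps $H^1(\ov Z,\OO)\to\Pic(\ov Z)\to\Pic(Z)$ have countable kernels.
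\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(i) Let $X$ be such a variety. By \cite[Theorem 27]{Ka}, some finite \'etale covering $P$ of $X$ is a principal bundle, under a semi-abelian variety $T$, over a normal variety $Z$ with $\ov\kappa(Z)=\dim Z$. Since $P$ is smooth and affine, $T$ is a torus and $Z$ is smooth and affine.

Let $P_1\to P\to X$ be the Galois closure. Let $T_1\to T$ be the isogeny given by the preimage of $\pi_1(P_1)$ in $\pi_1(T)$. The action of $T$ lifts to a free action of $T_1$ on $P_1$. The quotient $P_1/T_1$ is finite and \'etale over $Z$, so it is of log general type. Hence Theorem \ref{B} applies to $P_1\to X$.

(ii) Let $T$ be the identity component of the stabilizer of $X$ in the ambient torus. Then $X\cong Z\times T$, where $Z$ is very affine with finite stabilizer. Such a variety is of log general type \cite{Ii1}. So $\ov\kappa(X)=\dim Z$ and $q(X)=q(Z)$. Theorem \ref{B} applies with trivial $G$, and $\dim\HH=q(X)(\dim X-\ov\kappa(X))$. The complements in the statement are very affine and rational.
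\end{proof}

\begin{re}\label{sharp}
The following example uses Danielewski's fiber product trick. Let $L$ be a line bundle of degree one on an elliptic curve $E$, and let $S\to E$ be a non-trivial torsor under $L^{-1}$. The surface $S$ is the complement of an ample section of a ruled surface. So $S$ and $Y=S\times_EL$ are affine. The fourfold $Y\times_EE^\natural$ is a $\mathbb G_a$-torsor over $Y$, hence it is isomorphic to $Y\times\C$. It is also a torsor over $E^\natural$ under the pull-back of the topologically trivial bundle $L^{-1}\oplus L$. By Cartan's Theorem B and Grauert's Oka principle, it is biholomorphic to $(\C^*)^2\times\C^2$. Thus $(\C^*)^2\times\C^2$ has an affine model birational to $E\times\PP^3$, for every $E$.
\end{re}

\section{Non-affine models}

The surface $E^\natural$ is the $\mathbb G_a$-torsor over $E$ given by a non-zero class $\xi_0\in H^1(E,\OO)$. If $A$ is an extension of $E$ by a torus, its universal vector extension is $A^\natural=A\times_EE^\natural$. As a commutative complex Lie group, $A^\natural$ is an extension of $(\C^*)^2$ by a torus, so it is a torus. An algebraic torus is its own universal vector extension. This proves the ``if'' part of Theorem \ref{D}. For the converse we need one more lemma.

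\begin{lem}\label{line}
In Proposition \ref{fib} suppose that $q=1$. Then $Y\to A$ is a torsor under a line bundle.
\end{lem}

\begin{proof}
Let $F$ be a fiber, with its reduced structure. Its components have dimension at least one, and $H_c^*(F,\Bbbk)$ is one-dimensional and lies in degree two. So $F$ is an irreducible non-compact curve. The cohomology sequence of the normalization shows that $F$ has one branch at each point and that its normalization is $\C$.

Let $y$ be a smooth point of $F$, and let $W$ be a germ of a smooth hypersurface transverse to $F$ at $y$. The germ $W\to A$ is finite, of some degree $m$. The Thom class of $W$ is a local section of $R^2\pi_!\Bbbk$. It generates the stalk $H^2_c(F,\Bbbk)$, and its trace is $m$. So $m\ne0$ in fields of every characteristic, that is, $m=1$. Thus $\pi$ is a submersion at $y$.

The scheme-theoretic fiber is therefore a reduced local complete intersection. At any of its points the Milnor fiber is connected and has one boundary circle. It lies in a general fiber of $\pi$, which is $\C$, so it is a disc. For a curve germ with one branch we have $\mu=2\delta$ \cite{BG}. Hence $\delta=0$. We conclude that $\pi$ is smooth and that all its fibers are isomorphic to $\C$.

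After an \'etale localization of the base, $\pi$ has a section $\sigma$ and $\sigma^*\Omega_{Y/A}$ has a generator. Choose the coordinate $z$ on the generic fiber which vanishes on $\sigma$ and whose relative differential along $\sigma$ is this generator. The divisor of the relative form $dz$ is pulled back from the base, and its restriction to $\sigma$ is zero. So $dz$ is regular and has no zeros.

Suppose that $z$ has a pole of order $l>0$ along $\pi^{-1}(D)$, where $D$ is a prime divisor with local equation $f$. Then $f^lz$ restricts to a non-zero function on $\pi^{-1}(D)$ which is constant on the fibers and vanishes on $\sigma$. This is absurd. Hence $z$ is regular, and it is an affine coordinate on every fiber. Two such coordinates differ by an affine transformation, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $Y$ be biholomorphic to $(\C^*)^n$. We have $2q(Y)\le b_1(Y)=n$, so $q(Y)\le1$ is automatic for $n\le3$. The case $q(Y)=0$ is Proposition \ref{fib}.

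Let $q(Y)=1$, and let $p:A\to E$ be the elliptic quotient. By Lemma \ref{line}, $Y$ is given by a line bundle $M$ on $A$ and a class $\xi\in H^1(A,M)$, in algebraic cohomology. The tangent bundle of $Y$ is topologically trivial and $\pi$ is a homotopy equivalence, so $c_1(M)=0$. The map $p^*$ is surjective on Picard groups and injective on $H^2(\cdot,\Z)$. Hence $M=p^*M_0$ with $\deg M_0=0$.

Let $B\subset A$ be a connected algebraic subgroup with $p(B)=E$. It has non-zero homology in degree $\dim B+1$, so it is not Stein. As $Y$ is Stein, $\pi$ has no section over a coset of $B$. In other words,
\begin{equation}\label{nz}
\xi\ \text{has non-zero restriction to every coset of } B.
\end{equation}

We have $p_*\OO_A=\bigoplus L_\chi$, where $\chi$ runs over the characters of $\ker p$. Each $L_\chi$ has degree zero and $p^*L_\chi$ is trivial. By (\ref{nz}) with $B=A$, the space $H^1(A,M)=\bigoplus H^1(E,M_0\otimes L_\chi)$ is not zero. So some $M_0\otimes L_\chi$ is trivial, and $M\cong\OO_A$. The same decomposition now shows that $\xi=f\,p^*\xi_0$, where $f$ is a linear combination of elements of $\Hom(A,\C^*)$.

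Let $B$ be the identity component of the common kernel of these homomorphisms. The group $A/B$ is linear, so $p(B)=E$. The function $f$ is constant on the cosets of $B$, and by (\ref{nz}) it has no zeros. Changing the trivialization of $M$ by the unit $f$, we get $\xi=p^*\xi_0$. Thus $Y\cong A^\natural$.
\end{proof}

\end{document}
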